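# $O(T^{-1})$ Convergence to Correlated Equilibria in General-Sum Markov Games via Tilted Stationary Play

Claude

*Autonomous unpublished manuscript*

## Abstract

Uncoupled learning dynamics can now achieve constant regret in normal-form games. In general-sum Markov games, the best stated rates for (coarse) correlated equilibria still carry a factor of $\log T$. We remove this factor. For a full-information Markov game with $N$ players, horizon $H$, and at most $A$ actions per player, our dynamics find an $O(\sqrt N H^3A\log^2\!A/T)$-approximate correlated equilibrium in $T$ iterations. This improves the $O(NH^{7/2}A^{5/2}\log T/T)$ bound of Mao et al. (2024) in all four parameters. It also improves, already for $H=1$, the rate implied by the best constant swap regret bound. Against coarse deviations, and against deviations that alter one action per state, the same policy has gap $O(\sqrt N H^3\log^2\!A/T)$. The main idea is to apply optimism after the stationary distribution has been computed.

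## 1 Introduction

Regret minimization lets players reach an equilibrium without knowing one another's payoffs. In a normal-form game (NFG), small external regret yields an approximate coarse correlated equilibrium (CCE), and small swap regret yields an approximate correlated equilibrium (CE) (Hart and Mas-Colell, 2000; Blum and Mansour, 2007). Worst-case regret bounds give the rate $O(T^{-1/2})$.

Self-play is more predictable than an adversary, and optimistic algorithms exploit this (Syrgkanis et al., 2015). Regret polylogarithmic in $T$ was obtained by Daskalakis et al. (2021) for external regret and by Anagnostides et al. (2022a,b) for swap regret. Liu et al. (2026) and Abbadi et al. (2026) made external regret independent of $T$, and the best such bound is $O(\sqrt N\log A)$ (Soleymani and Piliouras, 2026; Ha and Luo, 2026). For swap regret, the sublogarithmic bound of Tsuchiya (2026) was followed by the constant bound $O(\sqrt N A\log A\log^{5/2}(NA))$ of Mai (2026).

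In general-sum Markov games, Cai et al. (2024) and Mao et al. (2024) proved $\widetilde O(T^{-1})$ convergence to CE, the sharper rate being the $O(\log T/T)$ of the latter. Yorulmaz and Başar (2025) gave CCE dynamics with the same dependence on $T$. Mao et al. ask whether the dependence on $H$ and $\log T$ can be improved.

The recent NFG results supply a further benchmark. One can solve the steps $h=H,\dots,1$ in turn, giving each $T/H$ iterations of an NFG learner with constant regret $R$. Stage payoffs have range $H$ and errors add over $H$ steps, so this backward induction has gap $O(H^3R/T)$. We have not seen this bound stated, but we compare against it as well.

**Table 1.** Equilibrium gap after $T$ iterations, multiplied by $T$, up to constants.

| Objective | Reference | $T\times$ gap |
|---|---|---|
| CE | Mao et al. (2024) | $NH^{7/2}A^{5/2}\log T$ |
| | Mai (2026) with backward induction | $\sqrt NH^3A\log A\log^{5/2}(NA)$ |
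| | **Theorem 1** | $\sqrt NH^3A\log^2A$ |
| CE, one altered action per state | Anagnostides et al. (2022a) with backward induction | $NH^3\log A\log^4T$ |
| | **Theorem 2** | $\sqrt NH^3\log^2A$ |
| CCE | Mao et al. (2024) | $NH^3\log A\log^5T$ |
| | Yorulmaz and Başar (2025) | $\log T$ (other factors omitted) |
| | Soleymani and Piliouras (2026) with backward induction | $\sqrt NH^3\log A$ |
| | **Theorem 2** | $\sqrt NH^3\log^2A$ |

**Contributions.** We give deterministic, uncoupled dynamics that update all $H$ steps together, do not need to know $T$, and converge to CE at rate $O(T^{-1})$ (Section 3). Each agent computes the stationary distribution of a Markov chain built from its regrets, and only then tilts it toward its predicted utilities. The tilt lowers a potential in proportion to the Dirichlet form of the chain, and the same Dirichlet form controls how far the stationary distribution moves.

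For unrestricted CE, the gain over backward induction is a factor of order at least $\log^{3/2}(NA)$. For deviations that alter one action per state, the dependence of the $O(T^{-1})$ rate on $A$ drops from nearly linear to polylogarithmic (Section 4). The CCE bound is a by-product, and it is a factor $\log A$ weaker than backward induction with a learner designed for CCE alone.

**Further related work.** Several of our ingredients come from earlier papers.

- The multiplicative correction, the reciprocal branch of the potential, and the use of Hellinger distance to obtain $\sqrt N$ come from the external regret algorithm of Soleymani and Piliouras (2026).
- Potentials over pairwise regrets are classical (Cesa-Bianchi and Lugosi, 2003; Stoltz and Lugosi, 2005). Lu et al. (2025) study regret bounds that adapt to sparse deviations.
- Chen and Peng (2020) and Anagnostides et al. (2022a,b) analyze stationary play through the Markov chain tree theorem.
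- Refining a prediction by fixed-point iteration is the clairvoyant technique (Piliouras et al., 2022; Farina et al., 2022). The inner loop there has length of order $\log T$, while ours is independent of $T$. Mai (2026) also uses logarithmic depth, in a higher-order filter, to absorb a polynomial sensitivity.
- Our value update and output policy are those used by Zhang et al. (2022) and Mao et al. (2024), building on Jin et al. (2018) and Bai et al. (2020).

## 2 Preliminaries

**No-regret learning.** For a strategy $x\in\Delta(\mathcal A_i)$, a utility vector $u$, and a map $\phi:\mathcal A_i\to\mathcal A_i$, the gain of $\phi$ is
$$g_\phi(x,u):=\sum_a x(a)\big(u(\phi(a))-u(a)\big).$$
The regret against $\phi$ is a (weighted) sum of these gains over time. Swap regret allows all maps, and external regret allows the constant ones.

**Markov game.** There are $N$ agents, $H$ steps, a finite state space $\mathcal S$, and a fixed initial state $s_1$. Agent $i$ has an action set $\mathcal A_i$ of size at most $A$, where $A\ge2$. If the joint action $\boldsymbol a$ is taken at step $h$ in state $s$, agent $i$ earns $r_{h,i}(s,\boldsymbol a)\in[0,1]$ and the next state is drawn from $P_h(\cdot\mid s,\boldsymbol a)$. All logarithms are natural.

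**Policy and value function.** A Markov policy of agent $i$ specifies distributions $\pi_{h,i}(s,\cdot)\in\Delta(\mathcal A_i)$. We write $V^\pi_{h,i}(s)$ for agent $i$'s expected total reward from $(h,s)$ under a joint policy $\pi$, and set $[P_hV](s,\boldsymbol a):=\mathbb E_{s'\sim P_h(\cdot\mid s,\boldsymbol a)}V(s')$. For a product policy, $[Q\pi_h](s)$ is the expectation of $Q(s,\cdot)$ over all agents' actions. Likewise, $[Q\pi_{h,-i}](s,a_i)$ is its expectation over the actions of the agents other than $i$.

**Full-information feedback.** We use the model of Mao et al. (2024). In one *iteration*, every agent chooses a Markov policy. Agent $i$ then obtains one vector $[Q_{h,i}\pi_{h,-i}](s,\cdot)$ at each $(h,s)$, where $Q_{h,i}$ is its own value estimate.

**Correlated policy and (coarse) correlated equilibrium.** Under a correlated policy, actions may depend on a shared random seed. A strategy modification $\phi_i$ consists of a map $\phi^s_{h,i}:\mathcal A_i\to\mathcal A_i$ for every $(h,s)$. The policy $\phi_i\diamond\pi$ applies these maps to the actions that $\pi$ recommends to agent $i$. Let $V^{\dagger,\pi_{-i}}_{1,i}(s_1)$ be the best value agent $i$ can obtain with a history-dependent policy that does not use the seed.

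**Definition 1.** The equilibrium gaps of a correlated policy $\pi$ are
$$\operatorname{CE-Gap}(\pi):=\max_i\max_{\phi_i}\big(V_{1,i}^{\phi_i\diamond\pi}-V^\pi_{1,i}\big)(s_1),\qquad \operatorname{CCE-Gap}(\pi):=\max_i\big(V_{1,i}^{\dagger,\pi_{-i}}-V^\pi_{1,i}\big)(s_1).$$

## 3 Convergence to Correlated Equilibria

Section 3.1 describes the dynamics, and Section 3.2 states their rate and the two lemmas behind it.

### 3.1 Algorithm

Iterations are grouped into *epochs* of $K\ge1$ iterations each. Every epoch has a policy update and a value update, and the output is assembled from the last policy of each epoch.

**Policy update.** Agent $i$ tracks its regret against an indexed family $\mathcal E_i$ of $|\mathcal A_i|^2$ *elementary maps*:

- for $a\ne b$, the map $a\to b$, which sends $a$ to $b$ and fixes the other actions;
- for each $b$, the constant map $*\to b$.

The scaled regrets at a given $(h,s)$ form a vector $z\in\mathbb R^{\mathcal E_i}$, with potential
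$$\Psi(z):=\sum_{\phi\in\mathcal E_i}f(z_\phi),\qquad f(\zeta):=\begin{cases}(1-\zeta)^{-1},&\zeta\le0,\\ e^{\zeta},&\zeta\ge0.\end{cases}$$
Positive weights $\lambda=(\lambda_\phi)_{\phi\in\mathcal E_i}$ define an irreducible continuous-time Markov chain on $\mathcal A_i$, with generator
$$(L_\lambda v)(a):=\sum_{\phi\in\mathcal E_i}\lambda_\phi\big(v(\phi(a))-v(a)\big).$$
Its stationary distribution $y=\operatorname{stat}(\lambda)$ is the unique distribution satisfying
$$\langle y,L_\lambda v\rangle=0\quad\text{for all }v\in\mathbb R^{\mathcal A_i}.\tag{1}$$
The agent takes $\lambda=\nabla\Psi(z)$. Given a prediction $m\in[0,1]^{\mathcal A_i}$ of its utilities, it plays
$$\operatorname{tilt}(y,m)(a):=\frac{y(a)\,(1+\theta m(a))}{1+\theta\langle y,m\rangle}.$$
The first $K-1$ iterations of an epoch refine $m$ while $y$ stays fixed.

**Value update.** The Q-values are updated once per epoch with step size $\alpha_t:=(H+1)/(H+t)$. After $t$ epochs, epoch $j$ has weight $\alpha_t^j:=\alpha_j\prod_{k=j+1}^t(1-\alpha_k)$. These weights sum to one, and $Q^t_{h,i}$ takes values in $[0,H-h+1]$.

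> **Algorithm 1: Tilted stationary play (agent $i$).** The variables $z,y,m,u,g$ are kept separately at every $(h,s)$.
>
> Initialize $Q^0_{h,i}=0$, $z^1=0$, and $u^0=0$. Set $Q^t_{H+1,i}\equiv0$. In epoch $t=1,2,\dots$:
>
> 1. Set $y^t\leftarrow\operatorname{stat}(\nabla\Psi(z^t))$ and $m\leftarrow u^{t-1}$.
> 2. In each of the first $K-1$ iterations, play $x_{h,i}(s,\cdot)=\operatorname{tilt}(y^t,m)$ and then set $m\leftarrow[Q^{t-1}_{h,i}x_{h,-i}](s,\cdot)/H$.
> 3. In the last iteration, set $m^t\leftarrow m$ and play $\pi^t_{h,i}(s,\cdot)=\operatorname{tilt}(y^t,m^t)$.
> 4. For $h=H,\dots,1$, set
> $$Q^t_{h,i}\leftarrow(1-\alpha_t)Q^{t-1}_{h,i}+\alpha_t\big(r_{h,i}+P_h[Q^t_{h+1,i}\pi^t_{h+1}]\big),\qquad u^t\leftarrow[Q^t_{h,i}\pi^t_{h,-i}](s,\cdot)/H.$$
> 5. Set $g^t_\phi\leftarrow g_\phi(\pi^t_{h,i}(s,\cdot),u^t)$ for $\phi\in\mathcal E_i$, and $z^{t+1}\leftarrow\frac{t}{H+t}(z^t+\eta g^t)$.

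**Policy output.** After $T\ge K$ iterations, the output is $\bar\pi:=\bar\pi_1^{\lfloor T/K\rfloor}$, defined by Algorithm 2.

> **Algorithm 2: Policy $\bar\pi^t_h$.** For $h'=h,\dots,H$: use the shared seed to draw $j\in\{1,\dots,t\}$ with probability $\alpha_t^j$, play $\pi^j_{h'}$ at step $h'$, and set $t\leftarrow j$.

### 3.2 Analysis

Throughout, $T$ counts all iterations, including those spent refining predictions. We fix
$$\theta:=\frac1{4\sqrt N A^{1/K}},\qquad\eta:=\frac\theta{16},\qquad B_T:=\frac{1320\,KA^{1/K}\sqrt N\,H^3\log A}{T}.\tag{2}$$

**Theorem 1.** *Let $K\ge1$, and let all agents run Algorithm 1 with the parameters (2). For every $T\ge K$, the output satisfies $\operatorname{CE-Gap}(\bar\pi)\le A\,B_T$. In particular, for $K=\lceil\log A\rceil$,*
$$\operatorname{CE-Gap}(\bar\pi)\le\frac{7200\,\sqrt N\,H^3A\log^2A}{T}.$$

For $K=1$ there is no inner loop, and Algorithm 1 differs from the CE algorithm of Mao et al. (2024) only in its policy update. The bound is then $1320\sqrt NH^3A^2\log A/T$. This is already below their $6144NH^{7/2}A^{5/2}\log T/T$ for every $T\ge2$.

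The proof reduces the gap to the per-state weighted regrets
$$\operatorname{Reg}^t_{h,i}(s,\phi):=\sum_{j=1}^t\alpha_t^j\,g_\phi\big(\pi^j_{h,i}(s,\cdot),[Q^j_{h,i}\pi^j_{h,-i}](s,\cdot)\big).$$
Fix an agent $i$ and a nonempty set $\mathcal F$ of maps $\mathcal A_i\to\mathcal A_i$. In an *$\mathcal F$-deviation*, the agent selects some $\phi\in\mathcal F$ at the start of each step and applies it to that step's recommendation. The selection may depend on private randomness, the current state, and everything from earlier steps, including the indices drawn by Algorithm 2. Let $V^{\mathcal F,t}_{h,i}(s)$ be the best value of such a deviation from $\bar\pi^t_h$, and put
$$\delta_h^t:=\max_s\big(V^{\mathcal F,t}_{h,i}-V^{\bar\pi^t_h}_{h,i}\big)(s),\qquad\delta^t_{H+1}:=0.$$
The first lemma adapts Lemma 1 of Mao et al. (2024) to these deviations.

**Lemma 1** (Recursion of value gaps). *For all $h$ and $t$,*
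$$\delta^t_h\le\sum_{j=1}^t\alpha_t^j\delta^j_{h+1}+\max_{s,\ \phi\in\mathcal F}\operatorname{Reg}^t_{h,i}(s,\phi).$$
*If $R\ge0$ and the last term is at most $R/t$ for all $h$ and $t$, then $\delta^t_1\le(e-1)HR/t$.*

The second lemma is the main step.

**Lemma 2** (Per-state weighted regret). *For all $i,h,s,t$ and every elementary map $\phi\in\mathcal E_i$,*
$$\operatorname{Reg}^t_{h,i}(s,\phi)\le\frac{H(H+1)\log(2A^2)}{\eta t}\le\frac{384\,A^{1/K}\sqrt N\,H^2\log A}{t}.$$

We prove Lemma 2 by showing that $\Psi$ never exceeds $2A^2$. By stationarity, a tilt toward the true utilities lowers $\Psi$ in proportion to their Dirichlet form, and this decrease pays for the movement of $y$. That movement causes prediction errors for the other agents, which raise their potentials. Going once around this loop loses a factor $A^2$.

Because the prediction never enters the Markov chain, each refinement is a contraction regardless of how sensitive the chain is. A number of refinements independent of $T$ therefore recovers the lost factor. The proofs are in Appendix B.

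## 4 Convergence to Coarse Correlated Equilibria

Lemma 2 controls each elementary map separately. The leading factor $A$ in Theorem 1 arises only because a general map combines up to $A$ of them. Smaller deviation classes thus have smaller gaps under the same policy.

**Theorem 2.** *In the setting of Theorem 1:*

1. *$\operatorname{CCE-Gap}(\bar\pi)\le B_T$.*
2. *If every map $\phi^s_{h,i}$ of a strategy modification $\phi_i$ alters at most $k$ actions, then $V^{\phi_i\diamond\bar\pi}_{1,i}(s_1)-V^{\bar\pi}_{1,i}(s_1)\le kB_T$.*

*For $K=\lceil\log A\rceil$, we have $B_T\le7200\sqrt NH^3\log^2A/T$.*

For $H=1$ and $k=1$, part 2 is the notion of approximate CE associated with internal regret. The earlier rates for it are $O(N\log A\log^4T/T)$ (Anagnostides et al., 2022a) and the bound of Mai (2026), which is nearly linear in $A$. To our knowledge, Theorem 2 is the first $O(T^{-1})$ rate for this notion that is polylogarithmic in $A$. The proof is in Appendix C.

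## 5 Concluding Remarks

We have shown that tilted stationary play with smooth value updates converges to CE in general-sum Markov games at rate $O(\sqrt NH^3A\log^2A/T)$. This improves the dependence on both $H$ and $\log T$, as Mao et al. (2024) asked.

Our guarantees concern self-play. For $K>1$, the regret bound covers only the last iterate of each epoch, so it does not replace the all-rounds regret bound of Mai (2026). We prove no lower bound. It remains open whether $H^3$ can be lowered and whether the second factor of $\log A$ is necessary.

## Appendix A. Technical Lemmas

By (2), $\theta\le1/4$ and $\eta\le1/64$. The function $f$ is convex and continuously differentiable. The derivative of $\log f'$ equals $2/(1-\zeta)$ for $\zeta<0$ and $1$ for $\zeta>0$. Hence
$$f(\zeta)\ge e^\zeta,\qquad0<f'\le f,\qquad0\le(\log f')'\le2\min\{1,\sqrt{f'}\}\ \text{ away from }0.\tag{3}$$
In particular, $f'(\zeta+\xi)\le e^{2|\xi|}f'(\zeta)$ for all $\zeta,\xi$, and $z_\phi\le\log\Psi(z)$ for every $\phi$.

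**Lemma 3** (Weights). *Let $w_t:=\binom{H+t-1}{H}$. Then*
$$w_{t+1}-w_t=\frac Ht\,w_t,\qquad\alpha_t^j=\frac{(H+1)\,w_j}{t\,w_{t+1}},\qquad\sum_{j=1}^t\frac{\alpha_t^j}j\le\frac{1+1/H}t.$$

*Proof.* The first identity is immediate. Next, $\sum_{j\le t}w_j=\binom{H+t}{H+1}=t\,w_{t+1}/(H+1)$. Thus $\alpha_t=w_t/\sum_{j\le t}w_j$, and the product defining $\alpha_t^j$ telescopes to the second identity. Finally, $\sum_{j\le t}w_j/j\le w_{t+1}/H$ by the first identity. This gives the inequality, which is due to Yang and Ma (2023). ∎

For distributions on a finite set, let $d(p,q):=\|\sqrt p-\sqrt q\|_2\le\sqrt2$ denote the Hellinger distance.

**Lemma 4** (Hellinger estimates).

1. *If $G$ takes values in $[0,1]$, then $|\mathbb E_{\otimes_kp_k}G-\mathbb E_{\otimes_kq_k}G|^2\le\sum_kd(p_k,q_k)^2$.*
2. *If $q(a)\propto p(a)e^{\xi(a)}$, then $d(p,q)\le\|\xi\|_\infty/2$.*
3. *For $m,m'\in[0,1]^{\mathcal A_i}$ and distributions $y,y'$,*
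$$d(\operatorname{tilt}(y,m),\operatorname{tilt}(y,m'))\le\tfrac\theta2\|m-m'\|_\infty,\qquad d(\operatorname{tilt}(y,m),\operatorname{tilt}(y',m))\le\sqrt{5/4}\;d(y,y').$$

*Proof.* For part 1, the difference of expectations is at most the total variation distance, which is at most $d$ by Cauchy–Schwarz. Moreover,
$$1-\tfrac12d(\otimes_kp_k,\otimes_kq_k)^2=\prod_k\big(1-\tfrac12d(p_k,q_k)^2\big)\ge1-\tfrac12\sum_kd(p_k,q_k)^2.$$

For part 2, let $p_\tau\propto p\,e^{\tau\xi}$ for $\tau\in[0,1]$. The curve $\sqrt{p_\tau}$ has Euclidean speed $\frac12\sqrt{\operatorname{Var}_{p_\tau}(\xi)}\le\frac12\|\xi\|_\infty$.

The first bound of part 3 follows from part 2, since $\log(1+\theta\,\cdot)$ is $\theta$-Lipschitz on $[0,1]$. For the second, note that $\sqrt{\operatorname{tilt}(y,m)}$ is obtained from $\sqrt y$ in two steps. The first multiplies coordinatewise by $\sqrt{1+\theta m}$, which is $\sqrt{5/4}$-Lipschitz and gives a vector of norm at least one. The second projects onto the Euclidean unit ball, which is nonexpansive. ∎

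We use the Markov chain tree theorem (Anantharam and Tsoucas, 1989) in the following form. In a finite irreducible chain, the stationary probability of a state is proportional to the sum, over spanning trees directed toward that state, of the product of the jump rates on the edges of the tree.

**Lemma 5** (Sensitivity of the stationary distribution). *Let $\lambda,\lambda'$ be positive weights with $|\log(\lambda'_\phi/\lambda_\phi)|\le\sigma_\phi$ for all $\phi\in\mathcal E_i$. Then*
$$d(\operatorname{stat}(\lambda),\operatorname{stat}(\lambda'))\le\frac12\sum_a\max_{b\ne a}\sigma_{a\to b}+\frac12\max_b\sigma_{*\to b},$$
*where an empty maximum is zero.*

*Proof.* We change the two kinds of weights in turn and use the triangle inequality.

First replace each $\lambda_{a\to b}$ by $\lambda'_{a\to b}$. The jump rate from $a$ to $b\neq a$ is $\lambda_{a\to b}+\lambda_{*\to b}$, so its logarithm changes by at most $\sigma_{a\to b}$. A tree directed toward its root has at most one edge leaving each $a$. The logarithm of every tree weight therefore changes by at most $\sum_a\max_{b\ne a}\sigma_{a\to b}$. The tree theorem and Lemma 4(2) give the first term.

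Now replace $\nu_b:=\lambda_{*\to b}$ by $\nu'_b:=\lambda'_{*\to b}$, and let $y,y'$ be the stationary distributions before and after this change. Put $\sigma:=\max_b\sigma_{*\to b}$ and $|\nu|:=\sum_b\nu_b$. Let $L_0$ be the generator formed from the weights $\lambda'_{a\to b}$ alone. Equation (1) reads $y^\top(|\nu|I-L_0)=\nu^\top$, so
$$y(a)=\sum_b\int_0^\infty\nu_b\,e^{-|\nu|\tau}\,e^{\tau L_0}(b,a)\,\mathrm d\tau.$$
The same formula holds for $y'$ with $\nu'$ in place of $\nu$. Since $e^{\tau L_0}$ is a stochastic matrix, Cauchy–Schwarz gives
$$\sum_a\sqrt{y(a)y'(a)}\ge\sum_b\int_0^\infty\sqrt{\nu_b\nu'_b}\;e^{-(|\nu|+|\nu'|)\tau/2}\,\mathrm d\tau=\frac{2\sum_b\sqrt{\nu_b\nu'_b}}{\sum_b(\nu_b+\nu'_b)}\ge\frac1{\cosh(\sigma/2)}\ge1-\frac{\sigma^2}8.$$
Hence $d(y,y')\le\sigma/2$. ∎

## Appendix B. Proofs for Section 3

**Proof of Lemma 1.** Define $V^t_h:=\sum_{j\le t}\alpha_t^j[Q^j_{h,i}\pi^j_h]$, with $V^t_{H+1}:=0$. Unrolling the value update gives $Q^t_{h,i}=r_{h,i}+P_hV^t_{h+1}$. Consequently,
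$$V^t_h=\sum_{j\le t}\alpha_t^j\big[(r_{h,i}+P_hV^j_{h+1})\pi^j_h\big].$$
This is the evaluation recursion of Algorithm 2, so $V^t_h=V^{\bar\pi^t_h}_{h,i}$ by backward induction on $h$.

The deviating agent faces a finite-horizon Markov decision process with state $(s,t)$ and action set $\mathcal F$. Its Bellman equation is
$$V^{\mathcal F,t}_{h,i}(s)=\max_{\phi\in\mathcal F}\sum_{j\le t}\alpha_t^j\,\mathbb E_{\boldsymbol a\sim\pi^j_h(s,\cdot)}\Big[\big(r_{h,i}+P_hV^{\mathcal F,j}_{h+1,i}\big)(s,\phi(a_i),\boldsymbol a_{-i})\Big].$$
Substitute $r_{h,i}+P_hV^{\mathcal F,j}_{h+1,i}\le Q^j_{h,i}+\delta^j_{h+1}$ and subtract $V^t_h(s)$. This proves the recursion.

For the second claim, let $b_{H+1}:=0$ and $b_h:=(1+1/H)b_{h+1}+R$. The recursion and Lemma 3 give $\delta^t_h\le b_h/t$ by backward induction. Finally, $b_1=HR\big((1+1/H)^H-1\big)\le(e-1)HR$. ∎

The proof of Lemma 2 rests on two further lemmas. The first concerns one agent and holds for arbitrary utilities.

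**Lemma 6** (One epoch). *Let $z\in\mathbb R^{\mathcal E_i}$ and $m,u\in[0,1]^{\mathcal A_i}$. Put $\lambda=\nabla\Psi(z)$, $y=\operatorname{stat}(\lambda)$, $x=\operatorname{tilt}(y,m)$, and $g_\phi=g_\phi(x,u)$. Define the Dirichlet form*
$$D:=\sum_{\phi\in\mathcal E_i}D_\phi,\qquad D_\phi:=\lambda_\phi\sum_ay(a)\big(u(\phi(a))-u(a)\big)^2.$$
*Then*
$$\Psi(z+\eta g)\le\Psi(z)-\eta^2D+16\eta^2\,\Psi(z)\,\|u-m\|_\infty^2.\tag{4}$$
*If also $\Psi(z)\le2A^2$, $\gamma\in(0,1]$, and $y'=\operatorname{stat}\big(\nabla\Psi(\gamma(z+\eta g))\big)$, then*
$$d(y,y')^2\le6\eta^2D+5A^2(\gamma^{-1}-1).\tag{5}$$

*Proof.* We have $|g_\phi|\le1$ and $x\le\frac54y$ coordinatewise. Jensen's inequality and the formula $g_{a\to b}=x(a)(u(b)-u(a))$ give, respectively,
$$\lambda_\phi g_\phi^2\le\tfrac54D_\phi,\qquad\lambda_{a\to b}\,g_{a\to b}^2\le\tfrac54\,x(a)\,D_{a\to b}.\tag{6}$$

*Proof of (4).* Write $L=L_\lambda$, $Z=1+\theta\langle y,m\rangle\in[1,\frac54]$, and $\varepsilon=\|u-m\|_\infty$. Applying (1) to $v=u$ gives
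$$\langle\lambda,g\rangle=\langle x,Lu\rangle=\frac\theta Z\sum_ay(a)\,m(a)\,(Lu)(a).$$
Applying (1) to the coordinatewise square $v=u^2$ gives
$$\sum_ay(a)\,u(a)\,(Lu)(a)=-D/2.$$
By (3), the weights $y(a)\lambda_\phi$ have total mass at most $\Psi(z)$. Cauchy–Schwarz with these weights yields
$$\sum_ay(a)\big(m(a)-u(a)\big)(Lu)(a)\le\varepsilon\sqrt{\Psi(z)D}\le D/4+\Psi(z)\varepsilon^2.$$
Combining the last three displays,
$$\langle\lambda,g\rangle\le\frac\theta Z\big(-D/4+\Psi(z)\varepsilon^2\big)\le-\theta D/5+\theta\,\Psi(z)\varepsilon^2.$$
By (3), $f''\le2e^{2\eta}\lambda_\phi$ almost everywhere within distance $\eta$ of $z_\phi$. Taylor's formula and (6) then give
$$\Psi(z+\eta g)\le\Psi(z)+\eta\langle\lambda,g\rangle+\tfrac54e^{2\eta}\eta^2D.$$
Since $\theta=16\eta$ and $\frac54e^{2\eta}\le1.3$, the total coefficient of $\eta^2D$ is at most $-3.2+1.3\le-1$. This proves (4).

*Proof of (5).* Let $\hat z=z+\eta g$ and $\hat y=\operatorname{stat}(\nabla\Psi(\hat z))$. By (3),
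$$|\log f'(\hat z_\phi)-\log f'(z_\phi)|\le2e^\eta\eta\sqrt{\lambda_\phi}\,|g_\phi|.$$
Lemma 5, (6), and Cauchy–Schwarz with $\sum_ax(a)+1=2$ give
$$d(y,\hat y)\le e^\eta\eta\sqrt{\tfrac54}\,\Big(\sum_a\sqrt{x(a)\max_{b\ne a}D_{a\to b}}+\sqrt{\max_bD_{*\to b}}\Big)\le e^\eta\eta\sqrt{\tfrac52D}.$$
Thus $d(y,\hat y)^2\le3\eta^2D$.

Next put $\beta=\gamma^{-1}-1$, and note that $\hat z_\phi\le\log(2A^2)+\eta\le2A$. Replacing $\hat z_\phi$ by $\gamma\hat z_\phi$ changes $\log f'$ in absolute value by

- $(1-\gamma)\hat z_\phi\le2A\beta$, if $\hat z_\phi\ge0$;
- $2\log\dfrac{1+|\hat z_\phi|}{1+\gamma|\hat z_\phi|}\le2\log(1/\gamma)\le2\beta$, if $\hat z_\phi<0$.

Lemma 5 gives $d(\hat y,y')\le(A+1)A\beta\le\frac32A^2\beta$. Because $d\le\sqrt2$, it follows that $d(\hat y,y')^2\le\frac52A^2\beta$. Now (5) follows from $d(y,y')^2\le2d(y,\hat y)^2+2d(\hat y,y')^2$. ∎

Fix $(h,s)$, and write $z_i^t,y_i^t,m_i^t,u_i^t,g_i^t$ for agent $i$'s variables there. Define
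$$\varepsilon_t:=\max_i\|u^t_i-m^t_i\|_\infty\le1,\qquad\Gamma_t:=\Big(\sum_id(y_i^{t+1},y_i^t)^2\Big)^{1/2},\qquad c:=\frac{\theta\sqrt N}2=\frac1{8A^{1/K}}.$$

**Lemma 7** (Prediction errors). *For every $t\ge1$,*
$$\varepsilon_{t+1}\le\alpha_{t+1}+c^K\varepsilon_t+\sqrt{5/4}\;c^{K-1}\Gamma_t.$$

*Proof.* Equip prediction profiles $m=(m_i)_i\in\prod_i[0,1]^{\mathcal A_i}$ with the norm $\|m\|=\max_i\|m_i\|_\infty$. Define a map $M$ from this set to itself by
$$M(m)_i:=[Q^t_{h,i}x_{-i}](s,\cdot)/H,\qquad\text{where }x_k=\operatorname{tilt}(y^{t+1}_k,m_k).$$
By Lemma 4(1) and (3), $M$ is $c$-Lipschitz. The profiles $M(m^t)$ and $u^t$ are computed in the same way, except that one uses $y^{t+1}$ and the other $y^t$. The same lemma therefore gives $\|M(m^t)-u^t\|\le\sqrt{5/4}\,\Gamma_t$, and so
$$\|M(u^t)-u^t\|\le c\,\varepsilon_t+\sqrt{5/4}\,\Gamma_t.$$
Step 2 of Algorithm 1 computes $m^{t+1}=M^{K-1}(u^t)$. Also, $\|Q^{t+1}_{h,i}-Q^t_{h,i}\|_\infty\le\alpha_{t+1}H$ implies $\|u^{t+1}-M(m^{t+1})\|\le\alpha_{t+1}$. Therefore
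$$\varepsilon_{t+1}\le\alpha_{t+1}+\|M^K(u^t)-M^{K-1}(u^t)\|\le\alpha_{t+1}+c^{K-1}\|M(u^t)-u^t\|,$$
which proves the claim. ∎

**Proof of Lemma 2.** We show by induction that $\Psi(z^t_i)\le2A^2$ for all $i$ and $t$. For $t=1$ we have $\Psi(0)=|\mathcal A_i|^2\le A^2$. Assume the claim for all agents and all $t\le n$, and set
$$W:=w_{n+1},\qquad E:=\sum_{t=1}^nw_t\varepsilon_t^2,\qquad X:=32\eta^2E=\frac{c^2E}{2N}.$$
Let $D^t_i$ be the Dirichlet form of Lemma 6 for agent $i$ in epoch $t$.

*Step 1: the potential.* By Lemma 3, $z_i^{t+1}=\frac{w_t}{w_{t+1}}(z^t_i+\eta g^t_i)$. Convexity of $\Psi$ and $\Psi(0)\le A^2$ give
$$w_{t+1}\Psi(z^{t+1}_i)\le w_t\Psi(z^t_i+\eta g^t_i)+(w_{t+1}-w_t)A^2.$$
Apply (4) with the induction hypothesis and sum over $t\le n$. For every $i$, this yields
$$W\,\Psi(z_i^{n+1})+\eta^2\sum_{t=1}^nw_tD^t_i\le A^2(W+X).\tag{7}$$

*Step 2: the movement.* Apply (5) with $\gamma=w_t/w_{t+1}$, so that $w_t(\gamma^{-1}-1)=w_{t+1}-w_t$. Summing over $t$ and $i$, and using (7) with $\Psi>0$, we obtain
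$$\sum_{t=1}^nw_t\Gamma_t^2\le N\big(6A^2(W+X)+5A^2W\big)\le11NA^2(W+X).\tag{8}$$

*Step 3: the prediction errors.* Since $\varepsilon_t\le1$,
$$E\le w_1+\sum_{t<n}(w_{t+1}-w_t)+\sum_{t<n}w_t\varepsilon_{t+1}^2\le W+\sum_{t<n}w_t\varepsilon^2_{t+1}.$$
Lemma 7 gives
$$\varepsilon_{t+1}^2\le3\alpha_{t+1}^2+3c^{2K}\varepsilon_t^2+\tfrac{15}4c^{2K-2}\Gamma_t^2.$$
Moreover $\alpha_{t+1}^2\le\alpha_{t+1}\le2H/t$, so $w_t\alpha_{t+1}^2\le2(w_{t+1}-w_t)$ by Lemma 3. Together with (8), these bounds give
$$E\le7W+3c^{2K}E+42\,c^{2K-2}NA^2(W+X).$$

*Step 4: closing the induction.* Multiply by $c^2/(2N)$. We have $c^{2K}\le c^2\le1/64$ and $c^{2K}A^2=64^{-K}\le1/64$, so
$$X\le\frac{3.5}{64}W+\frac3{64}X+\frac{21}{64}(W+X)\le\frac12(W+X).$$
Hence $X\le W$, and (7) gives $\Psi(z^{n+1}_i)\le2A^2$ for every $i$. The induction is complete.

By (3), every coordinate of $z_i^{t+1}$ is at most $\log(2A^2)$. Unrolling the update of $z$ and using Lemma 3,
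$$z^{t+1}_{i,\phi}=\frac\eta{w_{t+1}}\sum_{j=1}^tw_j\,g^j_{i,\phi}=\frac{\eta t}{H(H+1)}\operatorname{Reg}^t_{h,i}(s,\phi).$$
This proves the first inequality of the lemma. The second follows from $H+1\le2H$, $\log(2A^2)\le3\log A$, and $1/\eta=64\sqrt NA^{1/K}$. ∎

**Proof of Theorem 1.** Let $R_0:=384A^{1/K}\sqrt NH^2\log A$. Every map $\phi:\mathcal A_i\to\mathcal A_i$ satisfies
$$g_\phi=\sum_{a:\,\phi(a)\ne a}g_{a\to\phi(a)}.\tag{9}$$
Lemma 2 therefore gives $\operatorname{Reg}^t_{h,i}(s,\phi)\le AR_0/t$.

Take $\mathcal F$ to be the set of all maps, so that every strategy modification is an $\mathcal F$-deviation. Lemma 1 at $t=\lfloor T/K\rfloor\ge T/(2K)$ yields
$$\operatorname{CE-Gap}(\bar\pi)\le A\cdot\frac{2(e-1)KHR_0}T\le A\,B_T,$$
because $768(e-1)<1320$.

For $K=\lceil\log A\rceil$ we have $A^{1/K}\le e$ and $K\le2\log A$. Since $2640e<7200$, it follows that $B_T\le7200\sqrt NH^3\log^2A/T$. ∎

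## Appendix C. Proofs for Section 4

**Proof of Theorem 2.** For part 1, let $\mathcal F$ be the set of constant maps. Any policy of agent $i$ that does not use the seed is an $\mathcal F$-deviation. Constant maps are elementary, so by Lemma 2 we may apply Lemma 1 with $R=R_0$.

For part 2, let $\mathcal F$ be the set of maps that alter at most $k$ actions. By (9) and Lemma 2, we may apply Lemma 1 with $R=kR_0$.

In both cases the gain from deviating is at most $2(e-1)KHR/T$, which is at most $B_T$ and $kB_T$, respectively. The bound on $B_T$ for $K=\lceil\log A\rceil$ was shown in the proof of Theorem 1. ∎
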